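# Sharp detachment thresholds for frozen chemical fronts in flow past an obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** An autocatalytic front that meets an adverse flow can freeze on an obstacle, either ahead of it or behind it. We determine when it detaches, for the full advection–reaction–diffusion equation with cubic kinetics in potential flow past any smooth planar obstacle. Let $u$ be the ratio of flow speed to chemical speed and $l_\chi$ the front width. For a disk of radius $R\gg l_\chi$, the upstream and downstream fronts are lost at

$$u=\frac{R}{\lambda_*l_\chi}+\beta_\mp\sqrt{2/\lambda_*}+o(1).$$

Here $\lambda_*\in(9/2,5)$ is the unique fold of a one-dimensional problem, $\beta_+=\sqrt{2/\pi}$, and $\beta_-<\beta_+$. Hence there is a window in which only downstream fronts exist. We also prove that the two types coexist in an explicit range at finite front width, and we identify the profile that the dynamics selects in strong flow.

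## Introduction

Autocatalytic reactions produce fronts that travel at constant speed through fluid at rest. An opposing heterogeneous flow can hold them still over a wide range of flow rates, as seen in vortex arrays [1] and porous media [2,3]. For fronts of zero width, Mahoney et al. [4] built these frozen fronts (FFs) from burning invariant manifolds.

Chevalier, Salin and Talon [5] studied a single disk. They found an upstream FF that avoids the disk and a downstream FF attached to it, and they located the former with a truncated expansion of the eikonal equation. Both fronts detach in fast flow. A contact argument in potential flow gave them the estimate $u\simeq R/(2l_\chi)$ for detachment. Their simulations also showed a narrow window in which only the downstream FF survives.

The rigorous work that we know of concerns obstacles without flow [6], or flames with Dirichlet data on the obstacle [7]. It does not decide when a front leaves an impermeable body. Extinction by strain is a classical idea in combustion [8]. The corresponding fold in one-dimensional filament models has been studied numerically and with trial functions [9,10].

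Here we prove that this fold governs the two-dimensional problem. This corrects the leading coefficient of [5] by a factor greater than two. We also obtain the next term, which separates the two types of front.

## I. The model

The concentration obeys

$$\partial_tC+\mathbf U\cdot\nabla C=D\Delta C+\tau^{-1}g(C),\qquad g(C)=C^2(1-C),\tag{1}$$

with zero flux on the obstacle. The chemical speed is $V_\chi=\sqrt{D/2\tau}$ and the front width is $l_\chi=D/V_\chi$.

The obstacle is bounded by a smooth Jordan curve. Its exterior is the conformal image $x+iy=RF(Z)$ of $\{Z=re^{i\vartheta}:r>1\}$, with $F(Z)=Z+O(1)$ at infinity. For a disk, $F(Z)=Z$.

The flow has complex potential $U_0R(Z+1/Z)$. Its stagnation points are the *nose* $Z=-1$ and the *tail* $Z=1$, labelled $-$ and $+$. The boundary curvatures there are $\kappa_\pm$, positive for a convex body. Set

$$u=\frac{U_0}{V_\chi}>1,\quad \rho=\frac R{l_\chi},\quad \lambda=\frac\rho u,\quad L=2u\rho,\quad \delta=L^{-1/2},\quad J=|F'|^2,\quad J_\pm=J(\pm1).$$

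In the variable $X=\sqrt L\,Z$, steady states satisfy

$$\mathcal DC+\lambda Jg(C)=0,\qquad \partial_rC|_{r=1}=0,\tag{2}$$

where $\mathcal D=\Delta-\nabla\Phi\cdot\nabla$ and $\Phi+i\Psi=\frac L2(Z+1/Z)$. Below, $K$ denotes a constant that may change from line to line.

A **frozen front** is a solution of (2) with $0<C<1$ and $C\le Ke^{\gamma x}$ for some $\gamma>0$. The last condition says that the incoming fluid is fresh. It excludes the algebraically decaying waves that cubic kinetics admits at every speed above $V_\chi$ [11]. An FF is *upstream* if $C\ge1/2$ at the nose, and *downstream* otherwise.

Every FF has a fully reacted wake. To see this, use Boussinesq's coordinates $(\Phi,\Psi)$ [12]. By the zero-flux condition, $\min\{C(\Phi+t,\Psi),C(\Phi+t,-\Psi)\}$ is a positive supersolution of $w_t=\Delta w+cg(w)$ in the whole plane, for some $c>0$. All nonzero solutions of this equation with values in $[0,1]$ tend to 1 locally uniformly [13].

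## II. Range of the two types of frozen front

A *filament* is a solution of

$$Q''+\eta Q'+\lambda g(Q)=0,\qquad Q(0)=A,\quad Q'(0)=0,\tag{3}$$

with $0<Q<1$ and $Q=O(e^{-\eta^2/2})$.

**Proposition.** For each $A\in(0,1)$, exactly one value $\lambda=\Lambda(A)$ gives a filament $Q_A$. The function $\Lambda$ is smooth. It has a single critical point $A_*\in(1/2,2/3)$, which is a nondegenerate minimum. Put $\lambda_*=\Lambda(A_*)$, $Q_*=Q_{A_*}$, $\phi=\partial_AQ_A|_{A_*}$, and

$$W=e^{\eta^2/2}g(Q_*)\phi,\qquad \beta_-=\frac{\int_0^\infty\eta W\,d\eta}{\int_0^\infty W\,d\eta},\qquad \beta_+=\sqrt{2/\pi}.$$

Then

$$\tfrac92<\lambda_*<5,\qquad 0<\beta_-<\tfrac{35}{36}\beta_+.\tag{4}$$

Our first theorem involves no limit.

**Theorem 1.** For the disk, an upstream FF exists whenever $1<u\le\rho/\lambda_*$, with $C>1/2$ on the entire disk surface. If also $\rho\ge7$ and $u\ge1+2e^{-\rho/2}$, it coexists with a downstream FF that has $C<3e^{-L}$ at the nose.

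The thresholds for a general obstacle are

$$\boxed{\;u_\pm=J_\pm\left(\frac{R}{\lambda_*l_\chi}+\sqrt{\frac2{\lambda_*}}\;\beta_\pm\kappa_\pm R\right).}\tag{5}$$

**Theorem 2.** Fix the shape $F$ and $\epsilon>0$. For all sufficiently large $\rho$:

- (a) An upstream FF exists if $1<u\le u_--\epsilon$, and none exists if $u\ge u_-+\epsilon$.
- (b) A downstream FF exists if $\sup|F'|+\epsilon\le u\le u_+-\epsilon$.
- (c) No FF exists if $u\ge\max(u_-,u_+)+\epsilon$.

The nonexistence statements assume neither symmetry nor stability. For the disk, $J_\pm=\kappa_\pm R=1$, so $u_+-u_-$ is a positive constant by (4).

**Theorem 3.** For the disk, take initial data in $[0,1]$ that equal 1 within distance $R$ of the disk and vanish for sufficiently negative $x$. Fix $\epsilon>0$. For all sufficiently large $\rho$:

- (a) If $1<u\le u_--\epsilon$, then $C>1/2$ at the nose and the tail for all times.
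- (b) If $u_-+\epsilon\le u\le u_+-\epsilon$, then $C>1/2$ at the tail for all times, but eventually $C<1/2$ at the nose.
- (c) If $u\ge u_++\epsilon$, then $C\to0$ locally uniformly.

Moreover, for fixed $\lambda>\lambda_*$ there is a unique $A_0>A_*$ with $\Lambda(A_0)=\lambda$. At distance $\eta\,l_\chi\sqrt{\lambda/2}$ ahead of the nose,

$$\lim_{\rho\to\infty}\limsup_{t\to\infty}|C-Q_{A_0}(\eta)|=0.\tag{6}$$

## III. The strained filament and its fold

This section proves the Proposition, except for $\lambda_*<5$, which is proved in Sec. IV.

### The branch of filaments

Let $S(\eta;A,\lambda)$ solve the initial value problem (3). For $\lambda>0$ it decreases while it is positive, and

$$(S'+\eta S)'=S\,j(S),\qquad j(S)=1-\lambda S(1-S).\tag{7}$$

Call $S$ *slow* if, before vanishing, it reaches a point where $\lambda S<1$ and $S'+\eta S>0$. From then on, (7) gives $S\ge c/\eta$ with $c>0$. Slowness is an open condition and holds for $\lambda<1$. Crossing zero is also open. It holds for large $\lambda$, since the rescaled equation tends to $S''+g(S)=0$.

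Hence for some $\lambda$ neither occurs. Then $S\downarrow0$, because a positive limit would give $S'\sim-c/\eta$. So $S'+\eta S\le0$ eventually, and $S$ is a filament. Integrating (3) shows that every filament satisfies

$$Q\sim bz,\qquad z=\int_\eta^\infty e^{-s^2/2}ds,\qquad b>0.\tag{8}$$

For uniqueness, regard $\sigma=-S'$ and $\eta$ as functions of $S$. Then

$$-\frac{d\sigma}{dS}=\frac{\lambda g}\sigma-\eta,\qquad \eta=\int_S^A\frac{dS}\sigma.$$

If $\lambda_1<\lambda_2$, then $\sigma_1<\sigma_2$ near $S=A$. At a first point of equality we would have $\eta_2<\eta_1$, so $\sigma_2-\sigma_1$ would be increasing as $S$ decreases. This is impossible. Thus $\eta_1-\eta_2$ is positive and increases as $S\downarrow0$. For two filaments it would tend to zero by (8). So $\Lambda(A)$ is unique, and

$$S(\cdot\,;A,\lambda)>0\quad\text{for }0\le\lambda\le\Lambda(A).\tag{9}$$

For smoothness, write a solution with tail (8) as $Q=zw(z)$. Then

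$$w(z)=b-\lambda\int_0^z(1-y/z)\,y^2e^{\eta(y)^2}\,w^2(1-yw)\,dy.$$

This Volterra equation has a bounded kernel, so $Q$ depends smoothly on $(b,\lambda)$. Its parameter derivatives have Gaussian tails, and all boundary terms at infinity below vanish.

Let $\mathcal M=\partial_\eta^2+\eta\partial_\eta+\lambda g'(Q)$ and $(f,h)=\int_0^\infty fh\,e^{\eta^2/2}d\eta$. At a filament, $\psi=\partial_bQ$ and $\sigma=-Q'$ satisfy $\mathcal M\psi=0$ and $\mathcal M\sigma=-\sigma$. Therefore

$$e^{\eta^2/2}(\sigma\psi'-\sigma'\psi)=-\int_\eta^\infty\sigma\psi\,e^{s^2/2}ds.$$

Now $\psi\sim z$ is positive at infinity. At a last zero of $\psi$, the left side would be nonnegative and the right side negative. So $\psi>0$ on $[0,\infty)$, and $\psi/\sigma$ is strictly decreasing.

By Green's formula, the Jacobian of $(b,\lambda)\mapsto(Q(0),Q'(0))$ equals $(\psi,g(Q))>0$. Hence $\Lambda$ and $Q_A$ are smooth in $A$.

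### There is at most one fold

We adapt the turning-direction method of [14]. For a polynomial $H$ with $H(0)=0$,

$$\mathcal MH(Q)=H''Q'^2+\lambda(g'H-gH'),\qquad (\psi,\mathcal MH(Q))=-H(A)\Lambda'(A)(\psi,g).\tag{10}$$

The second identity follows from $(\psi,\mathcal My)=\psi'(0)y(0)$, valid when $y'(0)=0$. Apply it to $y=H(Q)$ and to $y=\partial_AQ_A$, for which $\mathcal My=-\Lambda'g$.

At a critical point of $\Lambda$, the function $\phi=\partial_AQ_A$ is a positive multiple of $\psi$. Taking $H=g$ in (10) gives $(\phi,g''\sigma^2)=0$. Since $g''(Q)=2-6Q$ increases with $\eta$ and $\phi/\sigma$ decreases,

$$(\phi,g''(Q)\phi^2)<0.\tag{11}$$

Differentiating (3) twice in $A$ gives $\Lambda''(\phi,g)=-\Lambda(\phi,g''\phi^2)>0$. Every critical point is thus a strict minimum, so there is at most one.

### Location of the fold

Put $q=-Q'/Q$, so that $q'=q(q-\eta)+\lambda Q(1-Q)$. By (7), $\int_0^\infty Qj(Q)\,d\eta=0$, and hence $\Lambda(A)>1/A$.

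Suppose $\lambda\ge9/2$ and $1/3<A\le2/3$. Then $j(Q)$ changes sign once as $\eta$ increases, from negative to positive. Since $Q'+\eta Q$ vanishes at both ends, it is negative in between. Thus

$$q>\eta,\qquad q'>\lambda Q(1-Q)\qquad(\eta>0).\tag{12}$$

*We claim that $\Lambda>9/2$ on $(0,2/3]$.* Otherwise, by continuity, $\Lambda(A)=9/2$ for some such $A$. Then $j=(1-3Q)(1-\frac32Q)\ge-\frac18$, and necessarily $A>1/3$.

The primitive $P(Q)=Q(1-\frac94Q+\frac32Q^2)$ of $j$ is positive. Integration by parts gives

$$Q(q-\eta)=\int_\eta^\infty Qj=\frac Pq-\int_\eta^\infty\frac{Pq'}{q^2}\le\frac Pq.$$

Hence $q'\le1+\frac94Q-3Q^2\le\frac{91}{64}<(\frac65)^2$. Also $q'\ge1$ where $Q\ge1/3$, by (12).

Write $Q=Ae^{-w^2/2}$, so that $ww'=q$ and $(q^2)'=q'\,(w^2)'$. Then $q\le\frac65w$ everywhere, and $q\ge w$ where $j<0$. Let $I_\pm=\int_0^\infty Q\max(\pm j,0)\,dw$. Since $d\eta=(w/q)\,dw$, we have $0\ge\frac56I_+-I_-$. Therefore

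$$I_+-I_-\le\tfrac15I_-\le\tfrac1{40}A\sqrt{\pi/2}.$$

Direct integration gives instead

$$\frac{I_+-I_-}{A\sqrt{\pi/2}}=1-\frac92\Big(\frac A{\sqrt2}-\frac{A^2}{\sqrt3}\Big)\ge1-\frac{9\sqrt3}{16}>0.0257.$$

This contradiction proves the claim.

With $H=Q$, we have $\mathcal MQ=\lambda Q^2(1-2Q)$, so (10) gives $\Lambda'(1/2)<0$. Next take $H=Q-\frac34Q^2$, for which

$$\mathcal MH(Q)=Q^2\Gamma,\qquad \Gamma=-\tfrac32q^2+\lambda\big(1-2Q+\tfrac34Q^2\big).$$

For $1/3<A\le2/3$, (12) yields

$$\Gamma'<-\lambda qQ\big(1-\tfrac32Q\big)\le0.\tag{13}$$

At $A=2/3$ we have $\Gamma(0)=0$. Thus $\Gamma<0$ for $\eta>0$, and $\Lambda'(2/3)>0$. So the fold exists, $1/2<A_*<2/3$, and $\lambda_*>9/2$.

### The inequality between $\beta_-$ and $\beta_+$

Keep $H=Q-\frac34Q^2$ and take $A=A_*$. The Wronskian $e^{\eta^2/2}H^2(\phi/H)'$ vanishes at $0$ and $\infty$, and its derivative is $-e^{\eta^2/2}\phi Q^2\Gamma$. By (13) it is negative in between, so $\phi/H(Q_*)$ decreases.

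Let $G=gH$. The function

$$\frac{QG'(Q)}{G(Q)}=3-\frac Q{1-Q}-\frac{3Q}{4-3Q}$$

is nonnegative and decreasing on $(0,2/3]$. By (12), $q\ge\eta$ and $Q_*\le Q_0:=\frac23e^{-\eta^2/2}$. Hence $G(Q_*)/G(Q_0)$ decreases. It follows that $W/W_0$ decreases, where

$$W_0=e^{-\eta^2}-\tfrac76e^{-3\eta^2/2}+\tfrac13e^{-2\eta^2}\;\propto\;e^{\eta^2/2}G(Q_0).$$

Multiplying a density by a decreasing function lowers its mean, so

$$\beta_-\le\frac{\int_0^\infty\eta W_0}{\int_0^\infty W_0}=\sqrt{\frac2\pi}\;\frac{7/36}{\frac1{\sqrt2}-\frac7{6\sqrt3}+\frac16}.$$

The last denominator is $0.20019\ldots>1/5$, which gives $\beta_-<\frac{35}{36}\beta_+$.

## IV. The equation near a stagnation point

### Parabolic coordinates

To each stagnation point attach the coordinate $\zeta=\xi+i\eta=\sqrt L\,(Z^{1/2}\mp Z^{-1/2})$. With $s=r+1/r$,

$$\xi^2=L(s\mp2)\cos^2\tfrac\vartheta2,\qquad \eta^2=L(s\pm2)\sin^2\tfrac\vartheta2,\qquad \Phi\mp L=\tfrac12(\xi^2-\eta^2).\tag{14}$$

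The flow becomes an exact linear strain:

$$\mathcal D=\frac{\mathcal A}{m},\qquad \mathcal A=\partial_\xi^2+\partial_\eta^2-\xi\partial_\xi+\eta\partial_\eta,\qquad m=\frac{4r^3}{|Z\pm1|^2}\ge1.\tag{15}$$

The fluid occupies $n>0$, where $n=\xi$ at the tail and $n=\eta$ at the nose. Let $n^\perp$ be the other coordinate. The zero-flux condition lets us extend solutions evenly in $n$.

At the stagnation point, $\partial_r\ln m=2$ and $\partial_r\ln J=2\kappa_\pm R\sqrt{J_\pm}-2$. Also $r-1=\delta|n|+O(\delta^2|\zeta|^2)$. Hence, for $|\zeta|\le\sqrt L$,

$$mJ=J_\pm\big(1+\delta p+O(\delta^2|\zeta|^2)\big),\qquad p=2\kappa_\pm R\sqrt{J_\pm}\,|n|+c_\pm n^\perp,\tag{16}$$

where the constants $c_\pm$ depend only on $F$.

### A Liouville property

Put $E=e^{(\xi^2-\eta^2)/4}$, $d\mu=E^{-2}d\xi\,d\eta$ and $\mathcal H=L^2(\mathbb R^2,d\mu)$. Since

$$\mathcal A(Ew)=E\big(\Delta-\tfrac14|\zeta|^2\big)w,\tag{17}$$

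$-\mathcal A$ is unitarily equivalent to a harmonic oscillator. It is self-adjoint and positive on $\mathcal H$, with compact inverse.

We will use the following *exterior comparison principle*. Suppose that $w^+=\max(w,0)\in\mathcal H$ and that $w\le0$ on a circle $|\zeta|=r_0\ge2\sqrt K$. Suppose also that outside this circle $\mathcal Aw\ge-Kw$ wherever $w>0$. Then $w\le0$ outside the circle. Indeed, $w^+/E$, extended by zero inside, is subharmonic by (17) and lies in $L^2(\mathbb R^2)$, so it vanishes.

**Lemma.** Let $0\le\lambda\le\lambda_*$. Let $C\in\mathcal H$ be a nonzero $C^2$ function with $0\le C\le1$ and $\mathcal AC+\lambda g(C)\ge0$. Then $\lambda=\lambda_*$ and $C=Q_*(\eta)$.

*Proof.* We use the sweeping method [15]. By (9), the solutions $S(\eta;A,\lambda)$, $0\le A\le1$, form a continuous nonnegative family joining 0 to 1. Take the least $A$ for which $C\le S$ everywhere. It is positive.

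If $C\not\equiv S$, the strong maximum principle gives $C<S$. For slightly smaller $A$ the inequality persists on a fixed large ball, and exterior comparison extends it to the plane. This contradicts minimality.

So $C=S$. Neither the constant 1 nor a slow solution lies in $\mathcal H$. Thus $S$ is a filament, and $\Lambda(A)=\lambda\le\lambda_*$ forces $A=A_*$. ∎

To finish the Proposition, take $w=\frac{11}{20}e^{-99\eta^2/160}\in\mathcal H$. Then

$$\frac{\mathcal Aw+5g(w)}w=\frac{19}{40}\ln\frac{11}{20w}-\frac{99}{80}+5w(1-w).$$

The right side vanishes at $w=11/20$ and tends to $+\infty$ as $w\to0$. Its only interior local minimum is at $w=(5-\sqrt6)/20$, where it exceeds $0.01$. So $w$ is a subsolution for $\lambda=5$ but not a solution, and the Lemma gives $\lambda_*<5$.

### The detachment margin

The operator $\mathcal L=\mathcal A+\lambda_*g'(Q_*)$ annihilates the positive function $\phi(\eta)\in\mathcal H$. This function is therefore the ground state and spans the kernel. Define

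$$\langle p\rangle=\frac{\int p\,g(Q_*)\phi\,d\mu}{\int g(Q_*)\phi\,d\mu}=2\beta_\pm\kappa_\pm R\sqrt{J_\pm}.$$

The second equality holds because the weight is $e^{-\xi^2/2}W(\eta)$. This is where nose and tail differ: the wall normal is the compressed direction at the nose and the stretched direction at the tail.

Set $\nu_\pm=\lambda J_\pm/\lambda_*-1$ and define the margin

$$M_\pm=\frac{\nu_\pm}\delta+\langle p\rangle=\sqrt{\frac{2\rho}u}\Big(\frac{\rho J_\pm}{\lambda_*}-u\Big)+\langle p\rangle.\tag{18}$$

It decreases with $u$. At $u=u_\pm+e$, with $e$ fixed, it tends to $-e\sqrt{2\lambda_*/J_\pm}$ as $\rho\to\infty$. Thus, for large $\rho$, $u\le u_\pm-\epsilon$ gives a uniformly positive margin, and $u\ge u_\pm+\epsilon$ gives a uniformly negative one.

## V. Construction of the frozen fronts

We use the monotone method [13,15]. Suppose a steady subsolution lies below a steady supersolution. The solutions of (1) starting from them are respectively increasing and decreasing in time. They converge locally uniformly to steady states lying between the two. If the subsolution is nonnegative and nonzero, and the supersolution is at most $\min(1,Ke^\Phi)$, these limits are FFs.

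### Two supersolutions

Let $k>1$, and let $h>0$ satisfy $\partial_rh=0$ on $r=1$. Define

$$\overline C=\min\Big\{1,\frac{kh}{1+h}\Big\}\ \ge\ \min\{1,(k-1)h\}.$$

Where $\overline C<1$ we have $g(\overline C)\le k^2h^2/(1+h)^3$. So $\overline C$ is a supersolution provided that

$$2|\nabla h|^2-(1+h)\mathcal Dh\ge k\lambda Jh^2\quad\text{wherever }(k-1)h\le1.\tag{19}$$

Note that $\mathcal De^\Phi=0$, $\;2|\nabla\Phi|^2=\frac L2|1-Z^{-2}|^2$, and $\lambda=L/(2u^2)$.

*The supersolution $\overline C_1$.* Take $1<k<u^2$ and $h=Ne^\Phi$. The inequality in (19) reads $u^2|1-Z^{-2}|^2\ge kJ$, which holds outside a compact set. For large $N$, $(k-1)h>1$ on that set. By increasing $N$, we can place $\overline C_1$ above any given function bounded by $\min(1,Ke^\Phi)$.

*The supersolution $\overline C_2$.* Put $\hat u=u/\sup|F'|$, and assume $L\ge14$ and $\hat u\ge1+2e^{-L/4}$. In the nose coordinates take

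$$k=1+e^{-L/2},\qquad h=e^\Phi\big(1+e^{-\xi^2/2}\big)=e^\Phi+e^{-L-\eta^2/2}.$$

By (14), $h$ is smooth throughout the fluid and has zero normal derivative. By (15),

$$-\mathcal Dh=m^{-1}e^{\Phi-\xi^2/2},\qquad |\nabla h|\ge e^\Phi|\nabla\Phi|.$$

The assumption on $\hat u$ implies $k(1+e^{-L/4})^2\lambda J\le L/2$. We check (19) in three sectors.

- If $\cos\vartheta\ge1/\sqrt2$, then $\Phi>L/2$, so $(k-1)h>1$.
- If $|\cos\vartheta|\le1/\sqrt2$, then $|1-Z^{-2}|\ge1$ and $\xi^2\ge L/2$. Hence $2|\nabla h|^2\ge\frac L2e^{2\Phi}\ge k\lambda Jh^2$.
- If $\cos\vartheta\le-1/\sqrt2$, then $m\le4s$ and $\Phi+\xi^2/2\le\frac{Ls}2(1+2\cos\vartheta)\le-Ls/5$. Hence $k\lambda Jh^2/(-\mathcal Dh)\le8Ls\,e^{-Ls/5}<1$, since $Ls\ge28$.

This supersolution satisfies $\overline C_2\ge\min(1,e^{\Phi-L})$ everywhere and $\overline C_2<3e^{-L}$ at the nose.

### Proof of Theorem 1

In either chart, (14) shows that $Q_*(\eta)$ is smooth throughout the fluid and has zero normal derivative. For the disk, if $\lambda\ge\lambda_*$,

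$$\mathcal DQ_*+\lambda g(Q_*)=(\lambda-\lambda_*/m)\,g(Q_*)\ge0.$$

Also $Q_*\le e^{-\eta^2/2}\le\min(1,e^{\Phi\mp L})$.

The nose subsolution equals $A_*>1/2$ on the whole disk and lies below $\overline C_1$. This gives the upstream FF. Under the additional hypotheses, $\overline C_2$ is a supersolution and lies above the tail subsolution. This gives the downstream FF. ∎

### Subsolutions up to the threshold

Now let the obstacle be arbitrary, and suppose $M_\pm\ge\epsilon'$ for a fixed $\epsilon'>0$. Increasing $\lambda$ at fixed $L$ preserves subsolutions, so we may take $M_\pm=\epsilon'$.

By the Fredholm alternative, there is a unique $Y\in\mathcal H$ orthogonal to $\phi$ with

$$\mathcal LY=-\lambda_*(p-\langle p\rangle)\,g(Q_*).$$

It is $C^2$ and even in $n$.

The function $B=|\zeta|e^{-\eta^2/2}$ satisfies $\mathcal AB=(|\zeta|^{-2}-2)B$. Since $\lambda_*g'<5/3$, we have $\mathcal LB\le-B/4$ for $|\zeta|\ge4$. Exterior comparison applied to $\pm Y-KB$, together with (8), gives

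$$|Y|\le K(1+|\zeta|)e^{-\eta^2/2}\le K(1+|\zeta|)^2Q_*.$$

Define

$$w=Q_*+\delta Y,\qquad \underline C_\pm=(w-\delta^2E)^+.$$

Because $E=e^{|\zeta|^2/4}e^{-\eta^2/2}$, the support lies in $|\zeta|\le K|\ln\delta|^{1/2}$. Uniformly on this set, as $\delta\to0$,

$$\delta Y=O(\delta|\ln\delta|)\,Q_*,\qquad \lambda mJ=\lambda_*\big[1+\delta(p-\langle p\rangle+\epsilon')+o(\delta)\big].$$

Using $g(Q_*)\ge Q_*^2/3$ and $|g'(Q_*)|\le2Q_*$, Taylor expansion gives

$$\mathcal Aw+\lambda mJg(w)=\lambda_*\delta(\epsilon'+o(1))\,g(Q_*).$$

Hence, where $\underline C_\pm>0$,

$$\mathcal A\underline C_\pm+\lambda mJg(\underline C_\pm)\ge\tfrac12\lambda_*\epsilon'\delta\,g(Q_*)+\delta^2\big(\tfrac14|\zeta|^2-K\big)E.$$

The last term is negative only on a fixed ball, and there the first term dominates for small $\delta$. So $\underline C_\pm$ is a compactly supported subsolution. It is at most $e^{-\eta^2/2}$, and it exceeds $1/2$ at its stagnation point.

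The pairs $\underline C_-\le\overline C_1$ and $\underline C_+\le\overline C_2$ prove the existence statements of Theorem 2.

## VI. Detachment

Consider any sequence of FFs with $\rho\to\infty$ and $\lambda$ bounded, so that $L\to\infty$. We show that, along a subsequence,

$$\liminf M_\pm\ge0\tag{20}$$

at one of the two stagnation points, and that this point is the nose if the fronts are upstream. In view of (18), this proves the nonexistence statements of Theorem 2.

### Decay upstream

We first show that $c=e^{-\Phi/2}C$ is bounded for each FF. By definition, $C\le Ke^{2\alpha\Phi}$ for some $\alpha\in(0,1/4]$. For $\varepsilon>0$, the function

$$B=e^{\Phi/2}+\varepsilon e^{\alpha\Phi}\cosh\alpha\Psi$$

satisfies $\mathcal DB\le-\frac\alpha2|\nabla\Phi|^2B$.

Choose $N>L$ so large that $\lambda JC<\frac\alpha2|\nabla\Phi|^2$ on $\{\Phi\le-N\}$. In this region $C/B$ tends to zero at infinity and has no interior maximum. So $C\le e^{N/2}B$ there. Letting $\varepsilon\to0$ proves the claim.

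### Localization

The function $c$ has zero normal derivative and solves

$$\Delta c=\big(\tfrac14|\nabla\Phi|^2-\lambda JC(1-C)\big)c.$$

Let $d$ be the distance from $X$ to the nearer of the points $X_\pm=\pm\sqrt L$. Then $|\nabla\Phi|\ge\frac14\min(d,\sqrt L)$. So $\Delta c\ge c$ for $d\ge r_0$, with $r_0$ fixed along the sequence.

Let $c_0$ be the maximum of $c$ on $\{d\le r_0\}$. Each function $v=e^{-|X-X_\pm|}$ satisfies $\Delta v\le v$, and $\partial_rv\le0$ on $r=1$. The maximum principle for bounded functions gives

$$c\le c_0e^{r_0}\big(e^{-|X-X_+|}+e^{-|X-X_-|}\big).$$

Choose the stagnation point near which $c_0$ is attained, and pass to a subsequence on which this choice is fixed. For upstream fronts it is the nose, because $c\ge\frac12e^{L/2}$ there while $c\le Ke^{-L/2}$ near the tail.

In the chosen chart, $|\zeta|\le|X-X_\pm|\le|X-X_\mp|$ whenever $|\zeta|\le\sqrt L$. With $a=e^{\pm L/2}c_0$, we obtain

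$$C\le KaEe^{-|\zeta|}\qquad(|\zeta|\le\sqrt L).\tag{21}$$

Moreover, $C=aE$ at some point of $|\zeta|\le r_0$, so $a$ is bounded.

By elliptic estimates, a subsequence of $C/a$ converges in $C^2_{\rm loc}$ to a nonzero element of $\mathcal H$. If $a\to0$, this limit would lie in the kernel of $\mathcal A$, which is impossible. Thus $C\to C_\infty\ne0$, where

$$C_\infty\in\mathcal H,\qquad \mathcal AC_\infty+\lambda_\infty g(C_\infty)=0,\qquad \lambda_\infty=\lim\lambda J_\pm.\tag{22}$$

If $\lambda_\infty>\lambda_*$, then $M_\pm\to+\infty$ and (20) holds. Otherwise the Lemma gives $\nu=\nu_\pm\to0$ and $C_\infty=Q_*$.

### The solvability condition

Let $\hat C$ be $C$ multiplied by a smooth cutoff in $\delta|\zeta|$, equal to 1 on $[0,\frac12]$ and to 0 beyond $\frac34$. By (21) and interior gradient estimates, the cutoff produces an error $O(e^{-\sqrt L/4})$ in the equation, measured in $\mathcal H$.

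Put $v=\hat C-Q_*$ and $\theta=|\nu|+\delta$. Then $|v|\le1$ and $v\to0$ pointwise. From (16), (21) and dominated convergence,

$$\mathcal Lv+\lambda_*Tv^2=-\lambda_*(\nu+\delta p)\,g(Q_*)+o(\theta)\quad\text{in }\mathcal H,\tag{23}$$

where $T=\frac12g''(Q_*)-v$. Projecting onto $\phi$ gives

$$(\nu+\delta\langle p\rangle)\int g(Q_*)\phi\,d\mu=-\int Tv^2\phi\,d\mu+o(\theta).\tag{24}$$

If $\|v\|=O(\theta)$, the integral on the right is $O(\theta^2)$.

Otherwise, pass to a subsequence with $\theta/\|v\|\to0$. By (23), $\mathcal Av/\|v\|$ is bounded, so $v/\|v\|$ converges in $\mathcal H$ along a further subsequence. Then $Tv^2/\|v\|\to0$ in $\mathcal H$, so the limit lies in the kernel of $\mathcal L$ and equals $\pm\phi/\|\phi\|$. By (11),

$$\frac1{\|v\|^2}\int Tv^2\phi\,d\mu\longrightarrow\frac1{2\|\phi\|^2}\int g''(Q_*)\phi^3\,d\mu<0.$$

In both cases (24) gives $\nu+\delta\langle p\rangle\ge-o(|\nu|+\delta)$. This implies (20) and completes the proof of Theorem 2. ∎

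## VII. Selection of the front by the dynamics

We now prove Theorem 3. The initial data lie below $\overline C_1$ for a suitable $N$. The solution starting from $\overline C_1$ decreases either to zero or to an FF. By Theorem 2, the limit is zero if $u\ge u_++\epsilon$, and it is below $1/2$ at the nose if $u\ge u_-+\epsilon$.

If $u\le u_\pm-\epsilon$, the subsolution $\underline C_\pm$ is supported within distance $o(R)$ of its stagnation point. It lies below the initial data, and hence below the solution for all times. This proves (a)–(c).

For (6), fix $\lambda>\lambda_*$. The solution is trapped between those starting from $\underline C_-$ and $\overline C_1$. Both converge to upstream FFs lying above $\underline C_-$. As $\rho\to\infty$, any sequence of such fronts has a subsequence converging near the nose to a solution $C_\infty\ge Q_*$ of (22), with $\lambda_\infty=\lambda$. It remains to identify $C_\infty$.

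The filaments $Q_A$ with $A\ge A_*$ and $\Lambda(A)<\lambda$ are strict subsolutions in $\mathcal H$. Increasing $A$ from $A_*$ and sweeping as in the Lemma shows that they all lie below $C_\infty$. Since $C_\infty(0)<1$, the increasing function $\Lambda$ must reach $\lambda$ at some $A_0<1$, and $C_\infty\ge Q_{A_0}$.

By (9), the solutions $S(\cdot\,;A,\lambda)$ are positive for $A_0\le A\le1$. None with $A>A_0$ belongs to $\mathcal H$. Sweeping down from $A=1$ therefore gives $C_\infty\le Q_{A_0}$.

Finally, one unit of $\eta$ corresponds to the length $R\delta=l_\chi\sqrt{\lambda/2}$ at leading order. This proves (6). ∎

## Conclusions

In potential flow, a frozen front detaches when the strain at its stagnation point extinguishes the filament held there. The wall curvature gives the first correction, Eq. (5). For a disk, the leading coefficient of $R/l_\chi$ lies between $1/5$ and $2/9$, in place of the estimate $1/2$ in [5]. The correction is strictly larger at the tail than at the nose. This produces the three regimes seen in the simulations of [5]: upstream freezing, downstream freezing only, and washout.

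The constants $\lambda_*$ and $\beta_-$ are characterized exactly and bounded here, but not evaluated in closed form. The model also omits the no-slip layer and the velocity profile across the Hele-Shaw gap. For the experiment of [5], where $\rho\simeq42$, Theorem 1 gives both fronts up to $u=8$ at least, whereas they were lost near $u=5$–$6$. That earlier loss is therefore not explained by the disappearance of steady states in the two-dimensional potential-flow model.
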